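\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cl}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}

\title{A square-root law for the random graph process in planar graphs and related classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The edges of $K_n$ are offered in random order, and each is kept unless it destroys planarity. Kang and Missethan estimated the number $r(t)$ of edges rejected in the first $t=O(n)$ steps, and observed that it never exceeds the excess of the graph of all offered edges. We prove that the gap between these two quantities has the order of the square root of that excess, from the end of the critical window to the last step of the process. In particular, $r(n/2+s)\sim 16s^3/(3n^2)$ for $n^{2/3}\ll s\ll n$, the process has $n+\Theta(\sqrt t)$ edges after $t\ge n\log n$ steps, and it becomes connected with $n+\Theta(\sqrt{n\log n})$ edges. Inside the critical window we find the limit distribution of $r(t)$. The results hold for all the minor-closed classes considered by Kang and Missethan.
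\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Motivation}
Put $N=\binom n2$ and list the edges of $K_n$ as $e_1,\dots,e_N$ in a uniformly random order. The first $t$ of them form the Erd\H{o}s--R\'enyi graph $G_{n,t}$ on $[n]=\{1,\dots,n\}$. For a class $\cl$ of graphs, the \emph{$\cl$-constrained process} $(P_{n,t})_{t=0}^N$ goes through the same list, starting with no edges. It \emph{accepts} $e_t$ and adds it to the graph if $P_{n,t-1}+e_t\in\cl$, and it \emph{rejects} $e_t$ otherwise. Let $r(t)$ be the number of rejections in the first $t$ steps. Asymptotic statements refer to $n\to\infty$, and \emph{whp} means with probability $1-o(1)$. The letter $h$ always denotes an arbitrary function of $n$ that tends to infinity.

Gerke, Schlatter, Steger, and Taraz \cite{GSST} introduced this process for planar graphs. They proved that for fixed $\varepsilon>0$ it whp needs $\Theta(n^2)$ steps to collect $(1+\varepsilon)n$ edges, and that it is connected by then. Kang and Missethan \cite{KM} analysed the first $O(n)$ steps for the following classes.

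\begin{definition}\label{def:class}
A class $\cl$ of graphs, closed under isomorphism, is \emph{admissible} if
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} every edgeless graph is in $\cl$, and some graph is not in $\cl$;
\item\label{P2} minors of members of $\cl$ are in $\cl$;
\item\label{P3} $H+e\in\cl$ whenever $H\in\cl$ and $e$ joins two components of $H$;
\item\label{P4} $H+e\in\cl$ whenever $H\in\cl$ and both ends of $e$ lie in one tree component of $H$.
\end{enumerate}
\end{definition}

Cactus graphs, outerplanar graphs, series-parallel graphs, planar graphs, and the graphs embeddable on a fixed surface all form admissible classes. For $c>1$, let $\beta(c)$ be the positive root of $1-x=e^{-cx}$, and put $f(c)=2\beta(c)+c(1-\beta(c))^2$.

\begin{thm}[Kang and Missethan \cite{KM}]\label{thm:KM}
For every admissible class, whp
\[
r(t)=\begin{cases}
0&\text{if } t=n/2-s,\ s\gg n^{2/3};\\
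O(h)&\text{if } t=n/2+O(n^{2/3});\\
\Theta(s^3/n^2)&\text{if } t=n/2+s,\ n^{2/3}\ll s\ll n;\\
(c-f(c)+o(1))\,n/2&\text{if } t=cn/2,\ c>1\text{ fixed}.
\end{cases}
\]
\end{thm}

To our knowledge these are the best estimates available. The upper bounds come from the inequality $r(t)\le\ex(G_{n,t})$. Here the \emph{excess} of a graph $H$ with $v(H)$ vertices, $e(H)$ edges and $\tr(H)$ tree components is
\[
\ex(H)=e(H)-v(H)+\tr(H).
\]
The excess of $G_{n,t}$ is well understood, so the problem is to find the loss in this inequality. Theorem~\ref{thm:KM} shows that the loss is $o(n)$ when $t=cn/2$. For $n^{2/3}\ll s\ll n$ it leaves open whether the loss is a positive fraction of $\ex(G_{n,t})$.

\subsection{Main results}
The loss equals $\ex(P_{n,t})$ (Lemma~\ref{lem:identity}). Our main theorem gives its order at every step after the critical window.

\begin{thm}\label{thm:main}
There is an absolute constant $c_1>0$, and for each admissible class $\cl$ a constant $c_2$, with the following property. Let $t=n/2+s\le N$ with $s\gg n^{2/3}$, and put $\kappa=\min\{s^3/n^2,s\}$. Then whp
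\[
c_1\sqrt\kappa\ \le\ \ex(G_{n,t})-r(t)\ =\ \ex(P_{n,t})\ \le\ c_2\sqrt\kappa.
\]
\end{thm}

Since whp $\ex(G_{n,t})=\Theta(\kappa)$, the constraint reduces the excess to its square root. The constant $c_2$ has to depend on the class: if $\cl$ consists of the graphs of treewidth at most $k\ge2$, then $P_{n,N}$ is a $k$-tree and has excess $(k-1)n-O(1)$. We do not determine whether $\ex(P_{n,t})/\sqrt\kappa$ converges in general. A square root also appears in the work of Curien and Le Gall \cite{CL}: if $k$ random chords of a disc are drawn in turn, and each is kept unless it crosses one kept before, then about $\sqrt{\pi k}$ are kept. Their proof uses fragmentation theory, which plays no role here.

Theorem~\ref{thm:main} sharpens the last two cases of Theorem~\ref{thm:KM} and continues them to the end of the process.

\begin{coro}\label{coro:rejected}
Let $\cl$ be admissible and write $t=n/2+s=cn/2$, where $s$ and $c$ may depend on $n$. Then whp
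\[
r(t)=\begin{cases}
(16/3+o(1))\,s^3/n^2&\text{if } n^{2/3}\ll s\ll n;\\
(c-f(c))\,n/2+O(hs^{3/2}/n)&\text{if } n^{2/3}\ll s=O(n);\\
t-n+(1+o(1))\,ne^{-2t/n}-\Theta(\sqrt t)&\text{if } n\ll t\le N.
\end{cases}
\]
\end{coro}

For fixed $c>1$, the error $o(n)$ in Theorem~\ref{thm:KM} thus becomes $O(h\sqrt n)$.

In the critical window we replace the bound $O(h)$ by a limit law. It is described by a greedy process on a cubic multigraph.

\begin{definition}\label{def:kernel}
For a multigraph $K$ and $j\ge2$, let $K^{(j)}$ be the graph obtained by subdividing each edge with $j$ new vertices and adding $j$ isolated vertices. Let $\cl^*$ consist of those $K$ with $K^{(j)}\in\cl$ for all $j\ge2$. Give each of $2k$ vertices three half-edges, pair the half-edges uniformly at random, and offer the resulting $3k$ edges in a uniformly random order. Starting with no edges, accept an edge exactly when the multigraph stays in $\cl^*$. Let $R_k$ be the number of rejected edges, with $R_0=0$.
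\end{definition}

\begin{thm}\label{thm:critical}
Let $\cl$ be admissible, fix $\lambda\in\mathbb R$, and let $t=\lfloor(n+\lambda n^{2/3})/2\rfloor$. With the probability distribution $(\pi_k(\lambda))_{k\ge0}$ given in \eqref{eq:pi}, we have for each $j\ge0$
\[
\lim_{n\to\infty}\prob{r(t)=j}=\sum_{k\ge0}\pi_k(\lambda)\,\prob{R_k=j}.
\]
\end{thm}

For $j=0$ this is the limiting probability that $G_{n,t}\in\cl$. Noy, Ravelomanana, and Ru\'e \cite{NRR} computed that probability for planar graphs and several other classes, and we follow their reduction to cubic kernels.

Finally, let $q(m_0)$ be the step at which the $m_0$-th edge is accepted, and put $P_{n,m=m_0}=P_{n,q(m_0)}$. It is known that whp this graph is connected when $m_0\ge(1+\varepsilon)n$ \cite{GSST,KM}, and that for $m_0=n$ its largest component whp misses $o(n)$ vertices \cite{KM}. We obtain the correct scales.

\begin{coro}\label{coro:accepted}
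There is a $\delta>0$ such that for every admissible class the following hold whp.
\begin{enumerate}
\item When the process first becomes connected, it has $n+\Theta(\sqrt{n\log n})$ edges.
\item We have $q(n)=\frac n4(\log n-\log\log n)+O(n)$, and the largest component of $P_{n,m=n}$ misses $\Theta(\sqrt{n\log n})$ vertices.
\item For any given integer $j=j(n)$ with $0\le j\le\delta n$, we have $q(n+j)=\Theta(n\log n+j^2)$.
\end{enumerate}
\end{coro}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects known facts and describes the random spanning forest contained in the process. Section~\ref{sec:trees} proves two structural results on the trees of this forest; these are the main new ingredients. Theorem~\ref{thm:main} and Corollary~\ref{coro:rejected} are deduced in Section~\ref{sec:main}. Sections~\ref{sec:critical} and~\ref{sec:accepted} contain the proofs of Theorem~\ref{thm:critical} and Corollary~\ref{coro:accepted}.

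\section{Preliminaries}\label{sec:prelim}

\subsection{Notations for graphs}
We write $L(H)$ for a largest component of $H$, with ties broken by a rule depending only on vertex sets. A component is \emph{complex} if it has at least two cycles. The \emph{core} of $H$ is the largest subgraph of minimum degree at least two in the union of the complex components. Suppressing its vertices of degree two gives a multigraph, the \emph{kernel}.

A \emph{pendant subtree} of a tree $T$ is a component of $T-g$ for some edge $g$ of $T$. If $x$ is an end of $g$, the component not containing $x$ is the \emph{branch} $T_{x,g}$. A \emph{chord} of $T$ is a pair of vertices of $T$ that is not an edge of $T$.

\subsection{Properties of the Erd\H{o}s--R\'enyi random graph}
We generate the ordering of the edges by independent labels $U_e$, uniform on $[0,1]$. The edges with $U_e\le p$ form the binomial random graph $G(p)$, and the accepted ones among them form $P(p)$.

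\begin{thm}\label{thm:ER}
Let $p=(1+\varepsilon)/n\le1$ with $\varepsilon^3n\to\infty$. Then whp
\begin{enumerate}
\item\label{ERa} $\frac12n\min\{\varepsilon,1\}\le v(L(G(p)))\le3n\min\{\varepsilon,1\}$;
\item\label{ERb} no component other than $L(G(p))$ is complex;
\item\label{ERc} $\ex(G(p))=(c-f(c))\,n/2+O(h\sqrt{\varepsilon^3n})$, provided that $c=1+\varepsilon$ is bounded.
\end{enumerate}
\end{thm}

Parts \ref{ERa} and \ref{ERb} are classical \cite{ER,Luczak}; see \cite[Chapter 5]{JLR}. Part \ref{ERc} follows from the central limit theorem of Pittel and Wormald \cite{PW}; see also \cite[Theorem 1]{BR}. We will also use that $\beta(1+\varepsilon)\sim2\varepsilon$ as $\varepsilon\to0$, and that (see \cite[Appendix A]{KM})
\begin{equation}\label{eq:derivative}
\frac{d}{dc}\bigl(c-f(c)\bigr)=\beta(c)^2 .
\end{equation}

\begin{thm}[{\cite{ER}; see also \cite{Bollobas}}]\label{thm:late}
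If $n\ll t\le N$, then whp both $\tr(G_{n,t})$ and $n-v(L(G_{n,t}))$ are $(1+o(1))ne^{-2t/n}+O(\log n)$. Whp the process $(G_{n,t})$ becomes connected at a step $(1/2+o(1))n\log n$.
\end{thm}

\begin{thm}[{\cite{JKLP,LPW}; see \cite[Section 2]{NRR}}]\label{thm:window}
Fix $\lambda\in\mathbb R$ and let $t=\lfloor(n+\lambda n^{2/3})/2\rfloor$. The probability that the kernel of $G_{n,t}$ is cubic with $2k$ vertices tends to
\begin{equation}\label{eq:pi}
\pi_k(\lambda)=\frac{\sqrt{2\pi}\,(6k)!}{288^k\,(3k)!\,(2k)!}\cdot\frac{e^{-\lambda^3/6}}{3^{k+1/2}}\sum_{i\ge0}\frac{(3^{2/3}\lambda/2)^i}{i!\,\Gamma(k+1/2-2i/3)},
\end{equation}
and $\sum_{k\ge0}\pi_k(\lambda)=1$.
\end{thm}

The next lemma says that few subcritical cycles end up in the giant component.

\begin{lem}\label{lem:cycles}
Let $0<\varepsilon<1$ and $\varepsilon^3n\to\infty$. The expected number of cycles of $G((1-\varepsilon)/n)$ that lie in a component of $G((1+\varepsilon)/n)$ of order at least $\varepsilon n/2$ is $O(1)$.
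\end{lem}

\begin{proof}
Let $Y$ be the total size of a Galton--Watson tree with offspring law $\mathrm{Bin}(n,(1+\varepsilon)/n)$. It is standard that $\prob{Y=\infty}=O(\varepsilon)$, and that conditioning on extinction gives a Galton--Watson tree with mean offspring $1-\Omega(\varepsilon)$. Hence $\E[Y;\,Y<\infty]=O(1/\varepsilon)$.

Given that a fixed $k$-cycle lies in $G((1-\varepsilon)/n)$, the order of its component in $G((1+\varepsilon)/n)$ is stochastically dominated by a sum of $k$ independent copies of $Y$. By the union bound and Markov's inequality, this sum is at least $\varepsilon n/2$ with probability $O(k\varepsilon+k/(\varepsilon^2n))=O(k\varepsilon)$. The expectation in the lemma is therefore at most $\sum_{k\ge3}\frac{(1-\varepsilon)^k}{2k}\,O(k\varepsilon)=O(1)$.
\end{proof}

\subsection{Properties of $P_{n,t}$ and $\cl$}
From now on $\cl$ is a fixed admissible class. By \ref{P1} and \ref{P2} it excludes some complete graph as a minor. Mader's theorem \cite{Mader} then gives a constant $D=D(\cl)$ with
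\begin{equation}\label{eq:mader}
e(H)\le D\,v(H)\qquad\text{for all }H\in\cl.
\end{equation}
The following identity is the exact form of the inequality $r(t)\le\ex(G_{n,t})$ from \cite{KM}.

\begin{lem}\label{lem:identity}
The components of $P_{n,t}$ and $G_{n,t}$ have the same vertex sets, and $\tr(P_{n,t})=\tr(G_{n,t})$. Consequently
\[
r(t)=\ex(G_{n,t})-\ex(P_{n,t})\qquad\text{and}\qquad e(P_{n,t})=n-\tr(G_{n,t})+\ex(P_{n,t}).
\]
Moreover, $\ex(P_{n,t})$ is non-decreasing in $t$.
\end{lem}

\begin{proof}
By \ref{P3}, every edge joining two components is accepted. By \ref{P4}, a rejected edge lies in a component that already contains a cycle of accepted edges. So a tree component of $P_{n,t}$ spans no rejected edge, and the two graphs have the same tree components. The identities follow from the definition of the excess. For the last claim, note that adding an edge lowers $\tr$ by at most one.
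\end{proof}

\subsection{Merging trees}
Let $F(p)$ be the forest of those edges of $G(p)$ that joined two components when they arrived. Then $F(p)\subseteq P(p)\subseteq G(p)$, and $F(p)$ does not depend on $\cl$. It is the forest built by Kruskal's algorithm.

\begin{definition}
A \emph{merging scheme} on a set $V$ of size $\ell$ is a sequence of partitions $\Pi_0,\dots,\Pi_{\ell-1}$ of $V$, where $\Pi_0$ consists of singletons and $\Pi_i$ is obtained by replacing two blocks $A_i,B_i$ of $\Pi_{i-1}$ with $C_i=A_i\cup B_i$. Choose $x_i\in A_i$ and $y_i\in B_i$ uniformly, with all $2(\ell-1)$ choices independent. The tree on $V$ with edges $g_i=x_iy_i$ is the \emph{merging tree} of the scheme. We call $g_j$ \emph{later} than $g_i$ if $j>i$.
\end{definition}

For $j>i$, each of $A_j$ and $B_j$ either contains $C_i$ or is disjoint from it. This gives the symmetry on which Section~\ref{sec:trees} rests.
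\begin{enumerate}[label=(S)]
\item\label{sym} If an endpoint of an edge later than $g_i$ is conditioned to lie in a given set $S\subseteq C_i$, then it is uniform on $S$. Conditioning endpoints separately preserves their independence.
\end{enumerate}

The next description is folklore; see \cite{ABGM,BM} for related descriptions of Kruskal's algorithm on $K_n$.

\begin{lem}\label{lem:kruskal}
\leavevmode
\begin{enumerate}
\item\label{Ka} Given the vertex sets of the components of $G(x)$ for all $x\in[0,1]$, each component of $F(p)$ is a merging tree.
\item\label{Kb} Given $F(1)$ and its labels, the remaining labels are independent, and $U_e$ is uniform on $(\tau_e,1)$, where $\tau_e$ is the time at which the ends of $e$ become connected.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a spanning tree with edges $g_1,\dots,g_{n-1}$ and times $u_1<\dots<u_{n-1}$. These determine a merging scheme and the times $\tau_e$. This labelled tree is $F(1)$ if and only if $U_{g_i}=u_i$ for all $i$ and $U_e>\tau_e$ for all other $e$. This proves \ref{Kb}. It also shows that the outcome has density $\prod_i(1-u_i)^{|A_i||B_i|-1}$. The density does not depend on which edge between $A_i$ and $B_i$ is $g_i$, which proves \ref{Ka}.
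\end{proof}

\subsection{Decomposition of trees}
Let $T$ be a tree on $\ell$ vertices and let $a\ge1$. Give the branch $T_{x,g}$ the \emph{weight}
\[
w(x,g)=\min\{1,\,v(T_{x,g})/a\}.
\]
Call $x$ a \emph{hub} if the branches at $x$ have total weight at least $3$. Part \ref{Db} below is the greedy decomposition of \cite[Proposition 4.5]{KN}, with weights in place of degrees.

\begin{lem}\label{lem:decomposition}
\leavevmode
\begin{enumerate}
\item\label{Da} There are at most $\ell/a$ hubs.
\item\label{Db} Let $F$ be a spanning forest of $T$ with $\sum_{g\in E(F),\,g\ni x}w(x,g)\le K$ for every vertex $x$. Then one can delete at most $\ell/a$ edges of $F$ so that all components have order at most $Ka+1$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{Da} Root $T$. Let $n_x$ be the number of descendants of $x$, including $x$, and put $\phi(x)=\min\{1,n_x/a\}$. Let $\psi(x)$ be the sum of $\phi$ over the children of $x$. The numbers $\psi(x)+1/a-\phi(x)$ are non-negative, and their sum telescopes to at most $\ell/a$. A hub has $\psi(x)\ge2$, so it contributes at least $1$.

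\ref{Db} Root each component of $F$. As long as some non-root vertex has at least $a$ descendants in the current forest, choose a deepest one, delete the edge to its parent, and make it a root. Each deletion splits off at least $a$ vertices that are not touched again, so there are at most $\ell/a$ deletions. At the end, the subtree attached to a root $x$ by an edge $g$ has fewer than $a$ vertices and lies in $T_{x,g}$. It therefore has at most $a\,w(x,g)$ vertices, and the claim follows.
\end{proof}

\section{Partitions and pendant subtrees of merging trees}\label{sec:trees}

Throughout this section $T$ is the merging tree of an arbitrary scheme on a set $V$ of size $\ell$. No constant depends on the scheme.

\subsection{Partitions into small subtrees}

\begin{prop}\label{prop:partition}
Let $1\le m\le\ell$. With probability at least $1-10/m$, the set $V$ can be partitioned into at most $6m$ parts, each of which induces a subtree of $T$ of order at most $38\ell/m$.
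\end{prop}

\begin{proof}
Define weights and hubs with $a=\ell/m$. By Lemma~\ref{lem:decomposition}\ref{Da} there are at most $m$ hubs. We need the following fact.
\begin{enumerate}[label=($*$)]
\item\label{bins} If items with weights in $[0,1]$ and total weight at least $36$ are placed independently and uniformly in two or three bins, then with probability at least $1/2$ every bin gets weight at least $3$.
\end{enumerate}
Indeed, the weight in one bin has mean $\mu\ge12$ and variance at most $\mu$. By Chebyshev's inequality it is below $3$ with probability at most $\mu/(\mu-3)^2\le4/27$.

The \emph{load} of $g_i$ is the sum of $w(x,g)$ over $x\in\{x_i,y_i\}$ and over the edges $g\ni x$ that are later than $g_i$. Call $g_i$ \emph{loaded} if its load is at least $36$. Let $I_i$ be the indicator of this event, and put $X=\sum_iI_i$. We will show that $X\le4m$ with probability at least $1-10/m$.

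\emph{Step 1: the mean of $X$.}
Let $Y_i$ indicate that both ends of $g_i$ are hubs. The hubs induce a forest, so $\sum_iY_i\le m$. Let $\cF_i$ be the $\sigma$-field that records $g_1,\dots,g_i$ and all endpoints of later edges, except that for these later endpoints it does not distinguish $x_i$ from $y_i$. It determines which later edges meet $g_i$ and the vertex sets of the corresponding branches, so it determines $I_i$. By \ref{sym}, given $\cF_i$ these branches are attached independently and uniformly to $x_i$ or $y_i$. Hence \ref{bins} gives
\begin{equation}\label{eq:hubs}
\E[Y_i\mid\cF_i]\ge I_i/2,\qquad\text{and so}\qquad \E X\le2m.
\end{equation}

\emph{Step 2: adjacent pairs.}
Let $X'$ count the pairs $i<j$ such that $g_i$ and $g_j$ share a vertex and $g_j$ is loaded. We claim that
\begin{equation}\label{eq:pairs}
\E X'\le4m.
\end{equation}
Root $T$ at a fixed vertex. Call a path with two edges \emph{rising} if it joins a hub to its grandparent. There are at most $m$ rising paths.

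Fix $i<j$. Condition on $g_1,\dots,g_{j-1}$ and on the event that $g_j$ joins a given vertex $u$ to $\{x_i,y_i\}$. Put $S=\{x_i,y_i,u\}\subseteq C_j$. Condition also on which endpoints of edges later than $g_j$ lie in $S$, and on the positions of the other endpoints of those edges. By \ref{sym}, the remaining choices are independent: the middle vertex of the path $g_i\cup g_j$ is uniform on $\{x_i,y_i\}$, and each unspecified later endpoint is uniform on $S$.

The branches leaving $S$ through edges later than $g_j$ now have fixed weights, and $g_j$ can be loaded only if these sum to at least $36$. Suppose they do, and place their endpoints first. By \ref{bins}, with probability at least $1/2$ they make all three vertices of $S$ hubs. The vertex $z\in S$ nearest to the root is now determined, whichever middle vertex is chosen. With conditional probability at least $1/2$ the middle vertex is not $z$, and then the path is rising. Thus the probability that $(i,j)$ is counted by $X'$ is at most four times the probability that $g_i\cup g_j$ is a rising path. Summing over $i<j$ proves \eqref{eq:pairs}.

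\emph{Step 3: concentration.}
Put $\xi_i=I_i\,(\E[Y_i\mid\cF_i]-Y_i)$. Then $|\xi_i|\le I_i$ and $\E[\xi_i\mid\cF_i]=0$, and \eqref{eq:hubs} gives
\[
X/2\le m+\sum_i\xi_i .
\]
The value $\E[Y_i\mid\cF_i]$ is the average of $Y_i$ over all ways of reattaching the later branches to $x_i$ and $y_i$. So $\xi_i$ is determined by the indices of the edges at $x_i$ and at $y_i$, together with the orders of the corresponding branches. If $j>i$ and $g_j$ is disjoint from $g_i$, then moving endpoints between $x_j$ and $y_j$ changes none of these data. Therefore $\xi_i\mathbf 1[g_i\cap g_j=\emptyset]$ is $\cF_j$-measurable, and its product with $\xi_j$ has mean zero. It follows that
\[
\E\Bigl[\Bigl(\sum_i\xi_i\Bigr)^2\Bigr]\le\E X+2\,\E X'\le10m.
\]
By Chebyshev's inequality, with probability at least $1-10/m$ we have $\sum_i\xi_i\le m$, and hence $X\le4m$.

\emph{Step 4: the partition.}
Suppose $X\le4m$ and delete all loaded edges. At any vertex, the earliest remaining edge contributes weight at most $1$. That edge is not loaded, so the other remaining edges contribute less than $36$. By Lemma~\ref{lem:decomposition}\ref{Db} with $K=37$, at most $m$ further deletions leave components of order at most $37a+1\le38a$. There are at most $5m+1\le6m$ of them.
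\end{proof}

\subsection{Disjoint pendant subtrees}

\begin{prop}\label{prop:pendant}
There is an absolute constant $\gamma\in(0,1/2)$ such that for every integer $1\le k\le\ell$, with probability $1-O(1/k)$ the tree $T$ has at least $\gamma k$ pairwise disjoint pendant subtrees, each of order more than $\gamma\ell/k$.
\end{prop}

In the proof we place $k$ \emph{marks} on uniformly random vertices of $V$, independently of each other and of $T$. Several marks may share a vertex. We start with two elementary estimates.

\begin{lem}\label{lem:collisions}
Fix $\alpha>0$. Consider a family of disjoint subsets of $V$, each of size at most $\alpha\ell/k$, that is determined by $T$. With probability $1-O_\alpha(1/k)$, at most $\alpha k$ pairs of marks lie in a common member of the family.
\end{lem}

\begin{proof}
Condition on $T$. Two given marks lie in a common member with probability at most $\alpha/k$, and three with probability at most $(\alpha/k)^2$. So the number of pairs has mean at most $\alpha k/2$ and variance at most $\alpha k/2+\alpha^2k$. Apply Chebyshev's inequality.
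\end{proof}

\begin{lem}\label{lem:hypergeometric}
Let $2\le j\le d/2$, and let $b$ elements of a $d$-element set be distinguished. A uniformly random $j$-element subset contains exactly one distinguished element with probability at most $4/5$.
\end{lem}

\begin{proof}
Let $p_i$ be the probability of exactly $i$ distinguished elements. If $b\le1$, then $p_1\le1/2$. Suppose $b\ge2$ and $p_1>0$, so that $u=d-b-j+1\ge0$. Then
\[
\frac{p_0}{p_1}=\frac u{bj}\qquad\text{and}\qquad\frac{p_2}{p_1}=\frac{(b-1)(j-1)}{2(u+1)}\ge\frac{bj}{8(u+1)}.
\]
If $u\ge bj/4$, the first ratio is at least $1/4$. Otherwise $u+1\le bj/2$, and the second ratio is at least $1/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pendant}]
Put $\eta=1/15000$ and $\gamma=\eta^2/20$. We may assume $k\ge1/\eta$. Form a tree $T^+$ by attaching a new leaf at the position of each mark. Let $C\subseteq V$ induce a subtree of $T$. A \emph{leg} of $C$ is an edge of $T^+$ that leaves $C$ and has at least one new leaf on its far side. Its end in $C$ is its \emph{foot}. The leg is \emph{thick} if at least two new leaves lie on its far side.

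Let $d(C)$ be the number of legs of $C$, and call $v\in V$ a \emph{fork} if $d(\{v\})\ge3$. Counting degrees in the smallest subtree of $T^+$ containing all new leaves gives
\begin{equation}\label{eq:mu}
\mu(C):=\sum_{v\in C}\max\{d(\{v\})-2,0\}=\max\{d(C)-2,0\}.
\end{equation}
(If $C$ misses that subtree, both sides vanish.) In particular, $\mu$ is additive and $\mu(V)=k-2$.

\emph{Step 1: there are many forks.}
Apply Proposition~\ref{prop:partition} with $m=k/12$, and then Lemma~\ref{lem:collisions} with $\alpha=456$. With probability $1-O(1/k)$ we obtain a partition of $T$ into at most $k/2$ subtrees whose numbers of marks $k_1,k_2,\dots$ satisfy $\sum_ik_i^2\le913k$. The parts with $k_i\ge2$ contain at least $k/2$ marks in total. By the Cauchy--Schwarz inequality, there are at least $k/3652\ge4\eta k$ such parts. Each of them contains a fork, namely the median in $T^+$ of two new leaves attached to the part and any third new leaf. So with probability $1-O(1/k)$ there are at least $4\eta k$ forks.

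\emph{Step 2: there are many small splits.}
Call an index $i$ a \emph{split} if both $A_i$ and $B_i$ contain a fork. The number of splits is one less than the number of forks. For a split $i$, let $S_i$ be whichever of $A_i$ and $B_i$ has the smaller value of $\mu$, choosing $A_i$ in a tie. Call the split \emph{small} if $\mu(S_i)<1/\eta$.

The sum of $\min\{\mu(C),1/\eta\}$ over the blocks $C\in\Pi_i$ is at most $k$ and is non-increasing in $i$. It drops by $1/\eta$ at each split that is not small, so there are at most $\eta k$ such splits. On the event of Step 1, there are thus at least $3\eta k-1\ge2\eta k$ small splits.

\emph{Step 3: many small splits are useful.}
By \eqref{eq:mu}, the index $i$ is a split if and only if each of $A_i$ and $B_i$ contains the feet of at least two legs of $C_i$. In that case $g_i$ is a thick leg of both sets, and a side containing the feet of $j$ legs of $C_i$ has $\mu=j-1$. Call a small split \emph{useful} if the number of thick legs of $S_i$ is not two. Equivalently, the number of thick legs of $C_i$ with foot in $S_i$ is not one.

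We expose the tree in reverse order. Let $\cG_i$ be the $\sigma$-field that records which block of $\Pi_i$ contains each mark and each endpoint of each edge later than $g_i$. It determines the legs of $C_i$ and which of them are thick. By \ref{sym} and the choice of the marks, given $\cG_i$ the feet of these legs are independent and uniform on $C_i$. Let $\cG_i'$ record in addition the number of these legs with foot in $A_i$, so that $\cG_i\subseteq\cG_i'\subseteq\cG_{i-1}$.

Let $J_i$ indicate that $i$ is a small split, and let $Z_i$ indicate that it is a useful small split. Then $J_i$ is $\cG'_i$-measurable and $Z_i$ is $\cG_{i-1}$-measurable. Given $\cG'_i$, if $J_i=1$ then $S_i$ is determined, and the legs of $C_i$ with foot in $S_i$ form a uniformly random subset of a known size $j$, where $2\le j\le d(C_i)/2$. Lemma~\ref{lem:hypergeometric} gives
\[
\E[Z_i\mid\cG_i']\ge J_i/5 .
\]
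The variables $Z_i-\E[Z_i\mid\cG_i']$ are martingale differences as $i$ decreases. They are bounded in absolute value by $J_i$, and $\sum_iJ_i\le k$. Hence their sum has variance at most $k$, and it is at least $-\eta k/5$ with probability $1-O(1/k)$. Together with Step 2, this shows that with probability $1-O(1/k)$ there are at least $\eta k/5$ useful splits. Assume that this is the case.

\emph{Step 4: many pendant subtrees contain two marks.}
The edges of $T$ with at least two marks on each side form a subtree $R$. Let $i$ be a useful split. Since $d(S_i)\ge3$, the thick legs of $S_i$ are exactly the edges of $R$ leaving $S_i$. One of them is $g_i$, so $S_i$ meets $R$ in a non-empty subtree. The number of edges of $R$ leaving $S_i$ is therefore
\[
2+\sum_{v\in S_i\cap V(R)}(\deg_Rv-2).
\]
As this number is not two, $S_i$ contains a vertex of $R$ whose degree in $R$ is not two.

If $i<i'$ are splits and $S_i\cap S_{i'}\ne\emptyset$, then $C_i\subseteq S_{i'}$, and so $\mu(S_i)<\mu(S_{i'})$. Thus a vertex lies in $S_i$ for at most $1/\eta$ small splits $i$. It follows that $R$ has at least $\eta^2k/5$ vertices of degree other than two, and hence at least $\eta^2k/10=2\gamma k$ leaves. For a leaf $v$ of $R$, with incident edge $g\in E(R)$, take the component of $T-g$ containing $v$. These pendant subtrees are pairwise disjoint, and each contains at least two marks.

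\emph{Step 5: many of these subtrees are large.}
Call a pendant subtree \emph{tiny} if its order is at most $\gamma\ell/k$, which is less than $\ell/2$. Two pendant subtrees are nested, or disjoint, or together cover $V$. So the maximal tiny pendant subtrees are pairwise disjoint. By Lemma~\ref{lem:collisions}, with probability $1-O(1/k)$ at most $\gamma k$ pairs of marks lie in a common one. Then at most $\gamma k$ of the subtrees found in Step 4 are tiny, and at least $\gamma k$ are not.
\end{proof}

\section{Rejected edges: proof of Theorem~\ref{thm:main} and Corollary~\ref{coro:rejected}}\label{sec:main}

We first work in continuous time. Let $p=(1+\varepsilon)/n\le1$ with $\varepsilon^3n\to\infty$, and put
\[
\theta=\sqrt{\varepsilon/n}\le1,\qquad\sigma=\theta n\min\{\varepsilon,1\}=\sqrt{n\min\{\varepsilon^3,\varepsilon\}}\to\infty.
\]
We will prove that whp
\begin{equation}\label{eq:continuous}
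c_1\sigma\le\ex(P(p))\le c_2'\sigma,
\end{equation}
where $c_1>0$ is absolute and $c_2'$ depends only on the constant $D$ in \eqref{eq:mader}.

\subsection{Proof idea}
Two sets of about $1/\theta$ vertices receive a bounded expected number of edges between them in a time interval of length $O(\varepsilon/n)$. For the upper bound we cut the giant tree of $F(p)$ into $O(\sigma)$ connected parts of at most about this size. By \eqref{eq:mader}, only $O(\sigma)$ pairs of parts can ever be joined. Cutting a graph into connected parts and contracting them is also the method of \cite{KM}, and of the work on randomly perturbed graphs in \cite{DKK,KKKO}. The decomposition used in \cite{KM} loses a factor of the maximum degree, which Proposition~\ref{prop:partition} avoids.

For the lower bound we use $\Omega(\sigma)$ disjoint pendant subtrees of order at least $1/\theta$. An untouched pendant subtree always accepts a chord. Pendant subgraphs play a similar role in the study of uniform random planar graphs \cite{MSW}.

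\subsection{Proof of the upper bound}
If $p>1/2$, then $\sigma\ge n/2$ for large $n$, and $\ex(P(p))\le Dn$ by \eqref{eq:mader}. So assume $p\le1/2$.

Let $T=L(F(p))$ and $m=\theta\,v(T)\le v(T)$. By Theorem~\ref{thm:ER}\ref{ERa}, whp $\sigma/2\le m\le3\sigma$. By Theorem~\ref{thm:ER}\ref{ERb}, whp $\ex(P(p))$ is at most the number of chords of $T$ in $P(p)$. By Lemma~\ref{lem:kruskal}\ref{Ka} and Proposition~\ref{prop:partition}, whp $T$ has a partition into at most $6m$ subtrees, each of order at most $38/\theta$. Choose such a partition as a function of $T$.

Put $p_0=\max\{0,1-\varepsilon\}/n$, so that $p-p_0\le2\theta^2$. Call a chord of $T$ \emph{close at time $x$} if its ends lie in one part, or in two parts joined by an edge that was accepted strictly before time $x$. We divide the chords $e$ of $T$ in $P(p)$ into three types.

(i) \emph{Chords with $U_e\le p_0$.} These occur only if $\varepsilon<1$. Each forms a cycle of $G(p_0)$ together with a path of $F(p_0)$. These cycles are distinct and lie in $L(G(p))$. By Lemma~\ref{lem:cycles} and Markov's inequality, whp there are at most $\sigma$ of them.

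(ii) \emph{Chords with $U_e>p_0$ that are not close at time $U_e$.} Each is the first accepted edge between some pair of parts. Contracting the parts and deleting the vertices outside $T$ gives a minor of $P(p)$. By \eqref{eq:mader}, at most $6Dm$ pairs of parts are joined in $P(p)$. So there are at most $6Dm$ chords of this type.

(iii) \emph{Chords with $U_e>p_0$ that are close at time $U_e$.} Condition on $F(1)$ and its labels, which determine $T$, $m$ and the partition, and reveal the other labels in increasing order. By Lemma~\ref{lem:kruskal}\ref{Kb}, a chord that has not yet arrived does so at time $x\le p$ at rate at most $1/(1-x)\le2$. Whether it is close at time $x$ is determined by the past. By the count in (ii), at any time $x\le p$ at most $6(D+1)m\,(38/\theta)^2$ chords are close.

Let $Z$ count the chords that arrive during $(p_0,p]$ and are close on arrival, whether or not they are accepted. The compensator of this counting process is continuous, and its final value $Z^*$ satisfies
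\[
Z^*\le2\cdot2\theta^2\cdot6(D+1)m\,(38/\theta)^2=24\cdot38^2(D+1)m=:\Lambda.
\]
Since $\E[(Z-Z^*)^2]=\E Z^*\le\Lambda$, we get $\prob{Z>2\Lambda}\le1/\Lambda=o(1)$.

Altogether, whp $\ex(P(p))\le\sigma+6Dm+2\Lambda$. As $m\le3\sigma$, this is the upper bound in \eqref{eq:continuous}.

\subsection{Proof of the lower bound}
Let $p'=(1+\varepsilon/2)/n$, $T'=L(F(p'))$, and $k=\lfloor\gamma\theta\,v(T')/3\rfloor\le v(T')$. By Theorem~\ref{thm:ER}\ref{ERa}, whp $\theta\,v(T')\ge\sigma/4$, and so $k\ge\gamma\sigma/13$. By Lemma~\ref{lem:kruskal}\ref{Ka} and Proposition~\ref{prop:pendant}, whp $T'$ has at least $\gamma k$ disjoint pendant subtrees $Q_1,Q_2,\dots$, each of order more than $3/\theta$. Choose them as a function of $T'$, and condition on the process up to time $p'$.

A tree of order $b\ge3$ has $\binom{b-1}2\ge b^2/9$ chords, so each $Q_j$ has at least $\theta^{-2}$ chords. The pairs not in $G(p')$ belong to $G(p)$ independently, each with probability at least $p-p'=\theta^2/2$. Call $Q_j$ \emph{hit} if one of its chords is in $G(p)$. The subtrees are hit independently, each with probability at least $1-e^{-1/2}>1/3$. So whp at least $\gamma k/4$ of them are hit.

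Let $T$ be the component of $F(p)$ containing $T'$. If $Q_j$ is a component of $T'-g$, let $\widehat Q_j$ be the component of $T-g$ containing it. The vertices of $\widehat Q_j$ are those whose nearest vertex of $T'$ lies in $Q_j$. Hence the trees $\widehat Q_j$ are pairwise disjoint.

We claim that if $Q_j$ is hit, by a chord $e$ say, then some chord of $T$ in $P(p)$ has an end in $\widehat Q_j$. Suppose not. Then $e$ was rejected, and $\widehat Q_j$ is a tree component of $P(p)-g$. Applying \ref{P2}, \ref{P4} and \ref{P3} in turn, we see that the graphs
\[
P(p)-g,\qquad P(p)-g+e,\qquad P(p)+e
\]
all lie in $\cl$. By \ref{P2}, the edge $e$ would then have been accepted on arrival, a contradiction.

A chord meets at most two of the trees $\widehat Q_j$. So whp $P(p)$ contains at least $\gamma k/8$ chords of $T$, and $\ex(P(p))\ge\gamma k/8-1$. This proves the lower bound in \eqref{eq:continuous} with $c_1=\gamma^2/200$.

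\subsection*{Proof of Theorem~\ref{thm:main}}
Let $\varepsilon_-=s/n$, $\varepsilon_+=\min\{4s/n,n-1\}$, and $p_\pm=(1+\varepsilon_\pm)/n$. The number of edges of $G(p_\pm)$ has mean $(1+\varepsilon_\pm)(n-1)/2$ and standard deviation $O(\sqrt{n+s})=o(s)$. Hence whp $e(G(p_-))\le t\le e(G(p_+))$, the second inequality being trivial if $p_+=1$. By Lemma~\ref{lem:identity}, whp
\[
\ex(P(p_-))\le\ex(P_{n,t})\le\ex(P(p_+)).
\]
The value of $\sigma$ is $\sqrt\kappa$ for $\varepsilon_-$ and at most $8\sqrt\kappa$ for $\varepsilon_+$. So \eqref{eq:continuous} and Lemma~\ref{lem:identity} give the theorem with $c_2=8c_2'$. \qed

\subsection*{Proof of Corollary~\ref{coro:rejected}}
Let $n^{2/3}\ll s=O(n)$ and $\varepsilon=c-1=2s/n$. We may assume that $h\ll\sqrt{\varepsilon^3n}$. Put $c_\pm=c\pm h/\sqrt n$. Then whp $G(c_-/n)\subseteq G_{n,t}\subseteq G(c_+/n)$. By Theorem~\ref{thm:ER}\ref{ERc} and \eqref{eq:derivative}, whp
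\[
\ex(G_{n,t})=(c-f(c))\,n/2+O\bigl(h\varepsilon^2\sqrt n+h\sqrt{\varepsilon^3n}\bigr)=(c-f(c))\,n/2+O(hs^{3/2}/n).
\]
Theorem~\ref{thm:main} now gives the second case. If $\varepsilon\to0$, then integrating \eqref{eq:derivative} gives $c-f(c)\sim4\varepsilon^3/3$. So the main term is asymptotic to $16s^3/(3n^2)$, which is the first case.

If $t\gg n$, then $\kappa\sim t$. By Lemma~\ref{lem:identity}, $r(t)=t-n+\tr(G_{n,t})-\ex(P_{n,t})$. The third case follows from Theorems~\ref{thm:main} and~\ref{thm:late}. \qed

\section{The critical window: proof of Theorem~\ref{thm:critical}}\label{sec:critical}

Write $G=G_{n,t}$. By Theorem~\ref{thm:window}, it suffices to fix $k$ with $\pi_k(\lambda)>0$, condition on the kernel of $G$ being cubic with $2k$ vertices, and show that $r(t)$ converges in distribution to $R_k$. For $k=0$ we have $r(t)\le\ex(G)=0$, so let $k\ge1$.

For any multigraph $K$, the graph $K^{(j)}$ is a minor of $K^{(j+1)}$. There are finitely many multigraphs with $2k$ vertices and at most $3k$ edges. So we can choose $j_0\ge2$ such that each of them lies in $\cl^*$ if and only if $K^{(j_0)}\in\cl$.

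(i) \emph{The law of the core.} The core consists of $3k$ paths, possibly closed, one for each edge of the kernel. Condition on its vertex set $W$ and on the set $W_3$ of its vertices of degree three. The core is then uniform among the simple graphs with these degrees in which no component is a cycle, because all such graphs have equally many extensions to $G$.

Each of these graphs arises in exactly $6^{2k}$ ways from the following construction: pair the $6k$ half-edges at $W_3$, and distribute $W\setminus W_3$ into $3k$ ordered lists, one along each pair. If the construction is carried out uniformly at random, the list lengths form a uniform composition of $|W|-2k$ into $3k$ non-negative parts, independent of the pairing. By a first moment bound, whp $G$ has no subgraph of bounded order with more edges than vertices, so $|W|\to\infty$ in probability. Hence whp all lists have length at least $j_0$, and in that case the constructed graph is simple.

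Up to an error $o(1)$ in total variation, we may therefore assume that the kernel comes from a uniform pairing, and that the numbers of inner vertices of the $3k$ paths are at least $j_0$, exchangeable, and independent of the pairing. Given $G$, its edges arrive in a uniformly random order. By exchangeability, the order in which the $3k$ paths receive their last edges is uniform and independent of the pairing. Whp $G$ also has at least $j_0$ isolated vertices, and we assume this below.

(ii) \emph{Subgraphs of $G$ in $\cl$.} For a spanning subgraph $H$ of $G$, let $K_H$ be the multigraph on $W_3$ formed by the kernel edges whose paths lie entirely in $H$. We claim that
\begin{equation}\label{eq:kernel}
H\in\cl\iff K_H\in\cl^*.
\end{equation}
If $H\in\cl$, then its minor $K_H^{(j_0)}$ is in $\cl$, and so $K_H\in\cl^*$.

Conversely, let $K_H\in\cl^*$. The graph on $[n]$ formed by the paths lying entirely in $H$ is a minor of $K_H^{(n)}$, so it is in $\cl$. Add the other edges of $H$ one at a time. Such an edge in a complex component of $G$ lies on no cycle of $H$, so it joins two components of the current graph. An edge in any other component of $G$ either joins two components or lies within a tree component. Thus $H\in\cl$ by \ref{P3} and \ref{P4}.

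By \eqref{eq:kernel}, an edge can be rejected only if it is the last to arrive on its path. It is rejected exactly when the corresponding kernel edge is rejected by the process of Definition~\ref{def:kernel}, run in the order in which the paths are completed. Together with (i), this proves the theorem. \qed

\section{The random graph $P_{n,m=m_0}$: proof of Corollary~\ref{coro:accepted}}\label{sec:accepted}

We use the identity $e(P_{n,t})-n=\ex(P_{n,t})-\tr(G_{n,t})$ from Lemma~\ref{lem:identity}, and ignore rounding.

(a) By Theorem~\ref{thm:late} and Lemma~\ref{lem:identity}, whp the process becomes connected at a step $t^*$ between $\frac13n\log n$ and $n\log n$. Apply Theorem~\ref{thm:main} at these two steps. By monotonicity, whp $\ex(P_{n,t^*})=\Theta(\sqrt{n\log n})$. Since $\tr(G_{n,t^*})\le1$, the claim follows.

(b) For a constant $x>0$ let $t_\pm=\frac n4(\log n-\log\log n)\pm xn$. By Theorems~\ref{thm:main} and~\ref{thm:late}, whp
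\[
\tfrac13c_1\sqrt{n\log n}\le\ex(P_{n,t_\pm})\le c_2\sqrt{n\log n},\qquad\tr(G_{n,t_\pm})=(e^{\mp2x}+o(1))\sqrt{n\log n}.
\]
If $x$ is large enough, then whp $e(P_{n,t_-})<n<e(P_{n,t_+})$, and so $t_-<q(n)\le t_+$. By Theorem~\ref{thm:late}, whp the largest component misses $\Theta(\sqrt{n\log n})$ vertices at both $t_-$ and $t_+$. By monotonicity the same holds at step $q(n)$.

(c) Let $A=\max\{1,2/c_1^2\}$ and $t=A(n\log n+j^2)$. If $\delta$ is a small enough absolute constant, then $t\le N$ for large $n$. Whp $\tr(G_{n,t})=0$ and $\ex(P_{n,t})\ge c_1\sqrt{t/2}\ge j$. Hence whp $q(n+j)\le t$.

For the lower bound, (b) shows that whp $q(n+j)\ge q(n)\ge\frac15n\log n$. This suffices if $j^2\le n\log n$. Otherwise take $t'=j^2/(2c_2)^2\gg n$, where we may assume $c_2\ge1$. By Theorem~\ref{thm:main}, whp $e(P_{n,t'})\le n+j/2$, and so $q(n+j)>t'$. \qed

\end{document}
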